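\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{protocol}{Protocol}

\newcommand{\ep}{\varepsilon}
\newcommand{\dP}{\mathrm{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\allowdisplaybreaks

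\begin{document}

\title{Third-Order Asymptotics of Interactive Data Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties hold $n$ independent samples of a correlated pair, and each wants the samples of the other. Tyagi, Viswanath, and Watanabe found the least worst-case number of bits for this task, at a fixed probability of error, up to $o(\sqrt n)$. They asked whether their $O(n^{1/4})$ rounds of interaction can be reduced. We determine the number of bits up to $O(1)$ for every source on finite alphabets. The third-order term is $-(\nu/2)\log n$, where $\nu\in\{-1,0,1,2\}$ is given by an explicit linear-algebraic rule. Every dependent source with full support has $\nu=2$. For these sources three messages attain the expansion, and if neither marginal is uniform, two messages miss even the second-order term. We also obtain the third-order term for any number of parties, for almost every source distribution.
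\end{abstract}

\section{Introduction}
One party knows $X$, another knows a correlated $Y$, and they talk until each knows both, except with probability $\ep$. How long must the conversation be, and how often must the speaker change? This is the data exchange problem of El Gamal and Orlitsky \cite{EO84}. For independent and identically distributed (IID) observations, Csisz\'ar and Narayan \cite{CN04} showed that the optimal rate is $H(X|Y)+H(Y|X)$, which Slepian--Wolf coding \cite{SW73} in both directions attains. Tyagi, Viswanath, and Watanabe \cite{TVW18} refined this to
\begin{equation}\label{e:old}
L_\ep(X^n,Y^n)=n\big(H(X|Y)+H(Y|X)\big)+\sqrt{nV}\,Q^{-1}(\ep)+o(\sqrt n),
\end{equation}
where $L_\ep$ is the least worst-case length, $V$ is a variance defined below, and $Q$ is the standard Gaussian tail. Their protocol has an overhead of order $n^{1/4}$ bits and uses as many rounds. They left open whether fewer rounds suffice.

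We replace the $o(\sqrt n)$ in \eqref{e:old} by an explicit multiple of $\log n$ plus $O(1)$, with no assumption on the source beyond finite alphabets. We also answer the question about rounds: three messages always attain \eqref{e:old}, and two in general do not.

\paragraph*{Related work}
The closest results are \eqref{e:old} and its extension to many parties by Tyagi and Watanabe \cite{TW17b}, which also contains a single-shot converse. Both characterize the length up to the second-order term. We know of no earlier determination of the third-order term for interactive data exchange. For compression of a single nonuniform source that term is $-\frac12\log n$ \cite{Str62,KV14}. Chen, Effros, and Kostina \cite{CEK20} found the same term for Slepian--Wolf coding with a joint decoder.

We borrow several ideas. The universal protocol of \cite{TW17a} starts by sharing the marginal types and keeps the difference of two parties' rates equal to the difference of their empirical entropies. It then raises the rates in steps. We use the same observation, and note that for worst-case length it removes the need for steps. Saving a power of $n$ in a list size by anti-concentration follows \cite[Lemma 47]{PPV10} and \cite{CEK20}. For some sources with zero entries we use ACK--NACK hashing as in \cite{YH10,BR11,TVW18}, modified so that the NACKs carry data. The converse in \cite{TVW18} goes through secret key agreement. Ours uses the classical rectangle property of protocols \cite{KN97} directly.

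\paragraph*{Organization}
Section~\ref{s:problem} fixes the model and Section~\ref{s:summary} states the results. Sections~\ref{s:protocol} and~\ref{s:converse} give a single-shot protocol and a single-shot converse. Section~\ref{s:third} proves the third-order expansion, and Section~\ref{s:two} treats two-message protocols. The last section states the multiparty extension, which is proved in the appendix.

\section{Problem formulation}\label{s:problem}
We use the model of \cite{TVW18}. Party~1 observes $X\in\cX$ and Party~2 observes $Y\in\cY$. The alphabets are finite, every letter has positive probability, and $\cS$ is the support of $\dP_{XY}$. Logarithms are to base $2$.

A protocol is a binary tree in which each internal vertex is assigned to a party. That party sends a bit, computed from its observation and from private and public coins, and the bit selects the next vertex. At a leaf, each party outputs an estimate of the other's observation. The \emph{length} of the protocol is the depth of the tree. A \emph{message} is a maximal run of bits sent by one party.

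\begin{definition}
A protocol attains $\ep$-\emph{data exchange} ($\ep$-DE) if, with probability at least $1-\ep$, both estimates are correct. The least length of such a protocol is $L_\ep(X,Y)$.
\end{definition}

Fixing the coins at their best values leaves the tree unchanged, so converses need only consider deterministic protocols. In our constructions, a \emph{hash} is the value of a uniformly random function drawn with the public coins. Different hashes are independent.

\section{Summary of results}\label{s:summary}
Write $h(x)=-\log\dP_X(x)$, $h(x|y)=-\log\dP_{X|Y}(x|y)$, and so on. Define on $\cS$ the functions
\begin{equation}\label{e:absd}
a=h(x|y),\qquad b=h(y|x),\qquad s=a+b,\qquad d=a-b=h(x)-h(y).
\end{equation}
The function $s$ is the sum conditional entropy density $h(x\triangle y)$ of \cite{TVW18}. Let $H=H(X|Y)+H(Y|X)$ and $V$ be its mean and variance.

\medskip
{\bf Single-shot bounds.} The parties can learn $d$ cheaply, since it is a difference of locally known numbers. Knowing $d$, they can divide a budget for $a+b$ between the two directions before hashing anything. Let $\lambda_\ep=\min\{\gamma\ge0:\PP(s(X,Y)>\gamma)\le\ep\}$.

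\begin{result}[{\bf Single-shot bounds}]\label{r:single}
For $0<\delta<\min\{\ep,1-\ep\}$,
\[
\lambda_{\ep+\delta}-2\log\frac1\delta\ \le\ L_\ep(X,Y)\ \le\ \lambda_{\ep-\delta}+2\log(\lambda_{\ep-\delta}+1)+2\log\frac1\delta+9,
\]
and three messages attain the upper bound.
\end{result}

{\bf The third-order term.} Let $\cF_X$, $\cF_Y$, and $\cF_0$ be the linear spaces of real functions on $\cS$ that depend only on $x$, depend only on $y$, and are constant, respectively. Put $\chi=1$ if
\[
a\in(\RR s+\cF_X)\cap(\RR s+\cF_Y)\quad\text{and}\quad a\notin\RR s+\cF_0,
\]
and $\chi=0$ otherwise. Define
\begin{equation}\label{e:nu}
\nu=\one(s\notin\cF_X)+\one(s\notin\cF_Y)-\chi .
\end{equation}
Since $b=s-a$, this definition is symmetric in the two parties. Our main result is the following.

\begin{result}[{\bf Third-order asymptotics}]\label{r:main}
For every $\dP_{XY}$ on finite alphabets and every $0<\ep<1$,
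\begin{equation}\label{e:main}
L_\ep(X^n,Y^n)=nH+\sqrt{nV}\,Q^{-1}(\ep)-\frac\nu2\log n+O(1).
\end{equation}
\end{result}

Thus $\frac12\log n$ bits are saved for each party that cannot compute $s$ alone. The same amount is lost when $\chi=1$. All four values of $\nu$ occur.

\begin{example}\label{x:full}
Let $\dP_{XY}$ have full support, with $X$ and $Y$ dependent. Then $\log\dP_{XY}$, and hence $s$, lies outside $\cF_X+\cF_Y$. So $a-\theta s=(\frac12-\theta)s+\frac d2$ can lie in $\cF_X$ or $\cF_Y$ only for $\theta=\frac12$. Since $\cF_X\cap\cF_Y=\cF_0$, we get $\chi=0$ and $\nu=2$.
\end{example}

\begin{example}
Let $X$ and $Y$ be independent. If neither is uniform, then $\chi=1$ and $\nu=1$. If both are uniform, then $\nu=0$.
\end{example}

\begin{example}
Let $Z,U$ be independent fair bits, $X=(Z,ZU)$, and $Y=(Z,(1-Z)U)$. Then $s=1$, $a=Z$, and $\nu=-1$, so $L_\ep(X^n,Y^n)=n+\frac12\log n+O(1)$. Both parties know how many bits each must send. They still pay to announce that number, because in a protocol tree the transcript alone determines who speaks.
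\end{example}

{\bf The number of messages.}

\begin{result}[{\bf Three messages}]\label{r:rounds}
Fix $0<\ep<1$.
\begin{enumerate}
\item For every source, three messages attain \eqref{e:main} up to $O(\log n)$, and $O(\log n)$ messages attain it up to $O(1)$.
\item If $s\notin\cF_X+\cF_Y$, as in Example~\ref{x:full}, three messages attain \eqref{e:main} up to $O(1)$.
\item If in Example~\ref{x:full} neither marginal is uniform, every two-message protocol for $\ep$-DE has length $L_\ep(X^n,Y^n)+\Omega(\sqrt n)$.
\end{enumerate}
\end{result}

\section{A single-shot protocol with three messages}\label{s:protocol}
Fix $\gamma\ge0$ and $0<\delta<1$, and let $r=\lceil\log(2\gamma+2)\rceil$.

\begin{protocol}\label{p:single}\leavevmode
\begin{enumerate}
\item Party 2 sends $\lfloor h(Y)\rfloor \bmod 2^r$.
\item Party 1 sends $\lfloor h(X)\rfloor \bmod 2^r$. At most one integer $t$ with $|t|<\gamma+1$ is congruent to $\lfloor h(X)\rfloor-\lfloor h(Y)\rfloor$ modulo $2^r$. If there is none, the protocol stops. Otherwise put $\alpha=(\gamma+1+t)/2$ and $\beta=(\gamma+1-t)/2$. Party 1 continues with a hash of $X$ of $\lceil\alpha+\log(2/\delta)\rceil$ bits.
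\item Party 2 sends a hash of $Y$ of $\lceil\beta+\log(2/\delta)\rceil$ bits.
\end{enumerate}
Party 2 outputs an $x'$ with the received hash and $h(x'|Y)\le\alpha$. Party 1 outputs a $y'$ with the received hash and $h(y'|X)\le\beta$.
\end{protocol}

\begin{theorem}\label{t:single}
Protocol~\ref{p:single} has length at most $\gamma+2\log(\gamma+1)+2\log(1/\delta)+9$ and probability of error at most $\PP(s(X,Y)>\gamma)+\delta$.
\end{theorem}
\begin{proof}
The length bound follows from $r\le\log(\gamma+1)+2$ and $\alpha+\beta=\gamma+1$. Suppose $s(x,y)\le\gamma$. Then $|d|\le\gamma$, because $a,b\ge0$. Hence $t=\lfloor h(x)\rfloor-\lfloor h(y)\rfloor$ and $|t-d|<1$. This gives $a=(s+d)/2\le\alpha$ and $b=(s-d)/2\le\beta$, so the true values are candidates. There are at most $2^\alpha$ candidates $x'$ and at most $2^\beta$ candidates $y'$. On each side, a wrong candidate matches the hash with total probability at most $\delta/2$.
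\end{proof}

The choice $\gamma=\lambda_{\ep-\delta}$ gives the upper bound in Result~\ref{r:single}.

\section{Converse bound}\label{s:converse}
Our converse limits the probability on which the leaves of a protocol can be correct. It also shows that one leaf cannot efficiently serve inputs with very different values of $d$, which is the origin of the term $\chi$. For $\cE\subseteq\cS$ and $(x,y')\in\cX\times\cY$, let
\[
K_\cE(x,y')=\max\Big\{2^{-|d(x,y)-d(x',y')|/2}:\ y\in\cY,\ x'\in\cX,\ (x,y)\in\cE,\ (x',y')\in\cE\Big\},
\]
with $\max\emptyset=0$, and let $\kappa(\cE)=\sum_{x,y'}\dP_X(x)\dP_Y(y')K_\cE(x,y')$.

\begin{theorem}[{\bf Single-shot converse}]\label{t:converse}
For a deterministic protocol of length $l$, let $\cG\subseteq\cS$ be the set of inputs on which both outputs are correct. If $s\ge\gamma$ on $\cE\subseteq\cS$, then
\[
\dP_{XY}(\cG\cap\cE)\le 2^{(l-\gamma)/2}\min\big\{1,\sqrt{2\kappa(\cE)}\big\}.
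\]
\end{theorem}
\begin{proof}
The inputs that reach a leaf $v$ form a rectangle $\cA_v\times\cB_v$. These rectangles partition $\cX\times\cY$, and there are at most $2^l$ of them. Let $\cG_v=\cG\cap\cE\cap(\cA_v\times\cB_v)$. At $v$, each output is a function of that party's own observation. Hence distinct elements of $\cG_v$ differ in both coordinates.

Put $w(x,y)=\sqrt{\dP_X(x)\dP_Y(y)}$, and let $w$ of a set be the sum over its elements. On $\cS$ we have $\dP_{XY}=2^{-s/2}w$. The Cauchy--Schwarz inequality over the leaves gives
\begin{equation}\label{e:cs}
\dP_{XY}(\cG\cap\cE)^2\le2^{l-\gamma}\sum_v w(\cG_v)^2.
\end{equation}
Applied within $\cG_v$, it gives $w(\cG_v)^2\le\dP_X(\cA_v)\dP_Y(\cB_v)$. So the sum in \eqref{e:cs} is at most $1$.

For the other bound, note that $w(x,y)=\dP_X(x)2^{d(x,y)/2}=\dP_Y(y)2^{-d(x,y)/2}$. Expanding the square and ordering each pair by $d$,
\begin{align*}
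w(\cG_v)^2&\le2\sum_{\substack{(x,y),(x',y')\in\cG_v\\ d(x,y)\le d(x',y')}}\dP_X(x)\dP_Y(y')\,2^{-(d(x',y')-d(x,y))/2}\\
&\le2\sum_{(x,y')\in\cA_v\times\cB_v}\dP_X(x)\dP_Y(y')K_\cE(x,y').
\end{align*}
The last step holds because, within $\cG_v$, $x$ determines $y$ and $y'$ determines $x'$. Summing over $v$ bounds the sum in \eqref{e:cs} by $2\kappa(\cE)$.
\end{proof}

For an $\ep$-DE protocol, take $\gamma=l+2\log(1/\delta)$ and $\cE=\{s>\gamma\}$. Then $\dP_{XY}(\cE)\le\ep+\delta$, which is the lower bound in Result~\ref{r:single}.

\section{Third-order asymptotics}\label{s:third}
We now prove Result~\ref{r:main} and the first two parts of Result~\ref{r:rounds}. If $H=0$, then $L_\ep=V=\nu=0$, so assume $H>0$. Throughout, $n$ is large, and $C,c$ are positive constants that may change from line to line. They depend only on the source, on $\ep$, and on the single-letter functions involved.

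We extend single-letter functions additively, so that $f(\bx,\by)=\sum_{t}f(x_t,y_t)$, and we write $f_n$ for the value on the random sequence. The extensions of $a,b,s,d$ are the functions \eqref{e:absd} of the product source.

\subsection{Two anti-concentration estimates}
Let $U$ be a finite random variable and $Z$ a function of $U$. Call a sequence $\bz$ \emph{regular} if every letter $z$ occurs in it at least $n\dP_Z(z)/2$ times. The sequence $Z^n$ is regular except with exponentially small probability. The first estimate is of a standard Littlewood--Offord type.

\begin{lemma}\label{l:ball}
Let $f$ be a vector of real functions on the support of $U$ whose span, modulo the functions of $Z$, has dimension $r$. For every regular $\bz$ and every cube $\Lambda$ of side at most $2$,
\[
\PP(f_n\in\Lambda\mid Z^n=\bz)\le Cn^{-r/2}.
\]
A constant $Z$ gives an unconditional bound.
\end{lemma}
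\begin{proof}
Discarding components, assume that $f$ has $r\ge1$ components, independent modulo the functions of $Z$. Then the differences $f(u)-f(u')$ with $Z(u)=Z(u')$ span $\RR^r$. Choose a basis $v_j=f(u_j)-f(u_j')$, $1\le j\le r$, among them. By regularity, there are disjoint sets $T_j$ of $\lfloor cn\rfloor$ positions with $z_t=Z(u_j)$ for $t\in T_j$.

Let $N_j$ count the positions $t\in T_j$ with $U_t\in\{u_j,u_j'\}$. Condition on which positions these are, and on $U_t$ at all other positions. Then $f_n$ is a constant plus $\sum_jM_jv_j$, where the $M_j$ are independent binomial variables with $N_j$ trials and fixed parameters in $(0,1)$. Only boundedly many values of $(M_1,\dots,M_r)$ put $f_n$ in $\Lambda$. Each has probability at most $C\prod_j(N_j+1)^{-1/2}$.

Given $\bz$, the $N_j$ are independent binomial variables with $\lfloor cn\rfloor$ trials and fixed positive parameters. So $\EE[(N_j+1)^{-1}]\le C/n$, and Jensen's inequality finishes the proof.
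\end{proof}

The second estimate lets us move a threshold by a random amount of constant order.

\begin{lemma}\label{l:shift}
Let $g,f^1,\dots,f^k$ be real functions of $U$, with $g$ nonconstant. Suppose that $0\le W\le n^{-1/2}\sum_i(|f^i_n-\EE f^i_n|+1)$. Then, for all real $\gamma$,
\[
\PP(\gamma-1<g_n+W\le\gamma)\le\frac C{\sqrt n},\qquad
\PP(g_n+W>\gamma)\le\PP(g_n>\gamma)+\frac C{\sqrt n}.
\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be an interval of length at most $2$. Write $f^i_n-\EE f^i_n=F+F'$, where $F$ and $F'$ are the centered sums over the two halves of the positions. Conditioning on the first half and applying Lemma~\ref{l:ball} to the second gives $\EE[F^2\one(g_n\in\Lambda)]\le C\sqrt n$. The same holds for $F'$. Hence $\EE[(1+W)^2\one(g_n\in\Lambda)]\le C/\sqrt n$, and
\[
\PP(W\ge j,\ g_n\in\Lambda)\le C(1+j)^{-2}n^{-1/2},\qquad j=0,1,\dots
\]
When $j\le W<j+1$, each of the events $\{\gamma-1<g_n+W\le\gamma\}$ and $\{g_n\le\gamma<g_n+W\}$ restricts $g_n$. The first forces $g_n\in(\gamma-j-2,\gamma-j]$. The second is contained in the union over $i\ge0$ of the events $\{W\ge i,\ g_n\in(\gamma-i-1,\gamma-i]\}$. Summing the displayed bound proves both claims.
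\end{proof}

\subsection{Labels and lists}
\begin{definition}
A \emph{splitting} is a triple $(\theta,p,q)\in\RR\times\cF_X\times\cF_Y$ such that
\[
a=\theta s+p+q,\qquad\text{equivalently}\qquad b=(1-\theta)s-p-q.
\]
Its \emph{cost} $e$ is the number of nonconstant functions among $p$ and $q$.
\end{definition}

Every source has the \emph{standard splitting} $(\frac12,\frac12h(x),-\frac12h(y))$. Let $r_1$ and $r_2$ be the dimensions of the span of $\{a,s\}$ modulo $\cF_Y$ and modulo $\cF_X$, respectively.

\begin{lemma}\label{l:split}
Some splitting has $r_1+r_2-e\ge\nu$. If $V=0$ or $s\notin\cF_X+\cF_Y$, it can be chosen with $\theta=\frac12$.
\end{lemma}
\begin{proof}
Let $j$ count how many of the two spaces $\RR s+\cF_X$ and $\RR s+\cF_Y$ do not contain $a$. Then $r_1+r_2=\one(s\notin\cF_X)+\one(s\notin\cF_Y)+j$, so we need $e\le j+\chi$. If $j=2$, any splitting will do. If $j\le1$, there is a splitting with $p=0$ or $q=0$, which suffices unless $j=\chi=0$. In that case $a\in\RR s+\cF_0$, so there is a splitting with $e=0$.

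If $V=0$, then $s$ is constant and $\theta$ can be changed by adding a constant to $p$. If $s\notin\cF_X+\cF_Y$, the identity $(\frac12-\theta)s=p+q-\frac d2$ forces $\theta=\frac12$.
\end{proof}

Fix a splitting and the threshold
\begin{equation}\label{e:gamma}
\gamma=nH+\sqrt{nV}\,Q^{-1}(\ep)+K.
\end{equation}
The constant $K$ is chosen last, and $C,c$ will not depend on it. Define the \emph{labels}
\[
I=\lfloor p(\bx)-n\EE p\rfloor,\qquad J=\lfloor q(\by)-n\EE q\rfloor,
\]
and put
\[
W=\frac{|I|+|J|}{\sqrt n},\qquad T=I+J+n\EE[p+q],\qquad D=\lfloor\gamma-W-s(\bx,\by)\rfloor.
\]
We call $D$ the \emph{slack} of $(\bx,\by)\in\cS^n$.

The label of a constant function is $0$ and is not sent. Any other label $I$ is sent in a Golomb code: its sign, the lowest $\lceil\frac12\log n\rceil$ bits of $|I|$, and the remaining quotient in unary. This takes at most $\frac12\log n+|I|/\sqrt n+3$ bits. The two labels together take at most $\frac e2\log n+W+6$ bits, which is always $O(\sqrt n)$.

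Once the labels are known, Party 2 forms the list $\cL_1(k)$ of all $\bx'$ with label $I$ such that $(\bx',\by)$ lies in $\cS^n$ and has slack $k$. Party 1 forms the list $\cL_2(k)$ of sequences $\by'$ in the same way. For a constant $c_0$, set
\[
\alpha=\theta(\gamma-W)+T-\frac{r_1}2\log n+c_0,\qquad
\beta=(1-\theta)(\gamma-W)-T-\frac{r_2}2\log n+c_0.
\]
These numbers are functions of the transcript, so they may be used to schedule the speakers.

\begin{lemma}\label{l:lists}
There is $c_0$, independent of $n$ and $\gamma$, such that for all regular $\bx,\by$ and all integers $k$,
\[
|\cL_1(k)|\le2^{\alpha-\theta k},\qquad|\cL_2(k)|\le2^{\beta-(1-\theta)k}.
\]
\end{lemma}
\begin{proof}
For $\bx'\in\cL_1(k)$, the point $(s(\bx',\by),p(\bx'))$ lies in a fixed unit square. Modulo $\cF_Y$, the functions $s,p$ have the same span as $s,a$. By Lemma~\ref{l:ball}, the list has conditional probability at most $Cn^{-r_1/2}$ given $\by$. Each member satisfies
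\[
h(\bx'|\by)=\theta s(\bx',\by)+p(\bx')+q(\by)\le\theta(\gamma-W-k)+T+|\theta|+2.
\]
Dividing the probability of the list by the least probability of a member gives the first bound. The second is symmetric.
\end{proof}

Both protocols below send at most $\alpha+\beta+C$ bits after the labels, unless they stop right after the labels. The term $W$ cancels, so their length is at most
\begin{equation}\label{e:length}
\gamma-\frac{r_1+r_2-e}2\log n+C.
\end{equation}

\subsection{Protocol for $0<\theta<1$}
\begin{protocol}\label{p:three}\leavevmode
\begin{enumerate}
\item Party 2 sends $J$.
\item Party 1 sends $I$. If $\min\{\alpha,\beta\}<0$, the protocol stops. Otherwise Party 1 continues with a hash of $\bx$ of $\lceil\alpha\rceil$ bits.
\item Party 2 sends a hash of $\by$ of $\lceil\beta\rceil$ bits.
\end{enumerate}
Among the members of its lists with $k\ge0$ that match the received hash, each party outputs one with the largest $k$.
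\end{protocol}

Let $\bx,\by$ be regular, with slack $k\ge0$. The lists $\cL_1(k)$ and $\cL_2(k)$ contain $\bx$ and $\by$, so Lemma~\ref{l:lists} gives $\alpha,\beta\ge0$. An error requires a wrong candidate of slack at least $k$ to match a hash. Therefore
\begin{equation}\label{e:decay}
\PP(\text{error}\mid\bx,\by)\le C2^{-ck},
\end{equation}
since the left side is at most $\sum_{j\ge k}(2^{-\theta j}+2^{-(1-\theta)j})$.

\subsection{Protocol for $\theta\ge1$}
Assume here that $V$, $H(X|Y)$, and $H(Y|X)$ are positive. Our bound on $|\cL_2(k)|$ no longer decreases with $k$. So Party 1 must stop early when the slack is large and leave its unused bits to Party 2. One-bit NACKs would cost too much. Instead, we reserve a single word for ACK and use all the other words to carry a hash of $\by$.

Let $m_0=0$ and $m_{i+1}=m_i+1+\lfloor m_i/(8\theta)\rfloor$. Let $N$ be the largest index with $m_N\le n^{2/3}$. The $m_i$ grow geometrically, so $N=O(\log n)$. The \emph{stage-$i$ candidates} of a party are the members of its lists with $m_i\le k<m_{i+1}$.

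\begin{protocol}\label{p:stages}
The parties exchange labels, and stop if $W>n^{1/6}$. Then, for $i=N,N-1,\dots,0$:
\begin{enumerate}
\item Party 1 sends fresh hash bits of $\bx$, bringing their total to $\lceil\alpha-(\theta-\frac12)m_i\rceil$.
\item If no stage-$i$ candidate of Party 2 matches all these bits, Party 2 sends a NACK. This is a fresh hash of $\by$ with values in the nonzero words of length $i+2$.
\item Otherwise Party 2 outputs a matching stage-$i$ candidate and sends an ACK, the zero word of length $i+2$. It follows with a fresh hash of $\by$, so that this hash and all its NACKs have total length $\lceil\beta+(\theta-\frac34)m_i\rceil$. Party 1 outputs a stage-$i$ candidate that matches this hash and all the NACKs, and the protocol ends.
\end{enumerate}
\end{protocol}

When $W\le n^{1/6}$, we have $\alpha=nH(X|Y)+O(n^{2/3})$ and $\beta=nH(Y|X)+O(n^{2/3})$. The NACKs have total length $O(\log^2n)$. So all the prescribed lengths are nonnegative. If the ACK comes at stage $i$, the number of bits after the labels is at most
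\[
\alpha+\beta-m_i/4+i+4\le\alpha+\beta+C.
\]
If it never comes, that number is at most $\alpha+O(\log^2n)\le\alpha+\beta$.

Let $\bx,\by$ be regular, with $W\le n^{1/6}$ and slack $0\le k\le n^{2/3}$. Choose $i$ with $m_i\le k<m_{i+1}$. At stage $j$, Party 2 has at most $2\cdot2^{\alpha-\theta m_j}$ candidates. It outputs $\bx$ at stage $i$ unless a wrong candidate matches at some stage $j\ge i$. This has probability at most
\[
\sum_{j\ge i}2\cdot2^{-m_j/2}\le C2^{-m_i/2}.
\]
Since $m_{i+1}-1\le m_i+m_i/(8\theta)$, Party 1 has at most $(m_i+1)2^{\beta+(\theta-1)m_i+m_i/8}$ candidates at stage $i$. Consider the hash functions that Party 2 uses when the ACK comes at stage $i$. Because $\prod_{j\ge0}(1-2^{-j-2})\ge\frac12$, a fixed $\by'\ne\by$ agrees with $\by$ on all of them with probability at most $2\cdot2^{-\beta-(\theta-3/4)m_i}$. So some wrong candidate agrees with probability at most $2(m_i+1)2^{-m_i/8}$. As $m_i\ge8k/9$, the bound \eqref{e:decay} holds here too.

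\subsection{Proof of achievability}
Suppose $V>0$, and use Protocol~\ref{p:three} or~\ref{p:stages} under its stated assumptions. By Hoeffding's inequality, the inputs that are not regular, or have $W>n^{1/6}$ or $D>n^{2/3}$, have probability $o(n^{-1/2})$. By \eqref{e:decay} and Lemma~\ref{l:shift},
\begin{equation}\label{e:error}
\PP(\text{error})\le\PP(D<0)+C\sum_{k\ge0}2^{-ck}\,\PP(D=k)+o(n^{-1/2})\le\PP(s_n>\gamma)+\frac C{\sqrt n}.
\end{equation}
The Berry--Esseen theorem gives, uniformly in $z$,
\begin{equation}\label{e:BE}
\big|\PP(s_n>nH+z\sqrt{nV})-Q(z)\big|\le C/\sqrt n.
\end{equation}
So the error is at most $\ep+(C-cK)/\sqrt n$ for large $n$, and at most $\ep$ if $K$ is large enough.

Suppose $V=0$, and use Protocol~\ref{p:three} with $\theta=\frac12$. Now $D=\lfloor K-W\rfloor$ and $\EE W\le C$. The error is at most $\PP(W>K/2)+C2^{-cK}+o(1)$, which is again below $\ep$ for large $K$.

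With the splitting of Lemma~\ref{l:split}, the length \eqref{e:length} is at most the right side of \eqref{e:main}. Exchanging the parties replaces $\theta$ by $1-\theta$, so $\theta\le0$ is covered as well.

There remains the case where $V>0$ and a conditional entropy vanishes, say $H(Y|X)=0$. Then $a=s\in\cF_X$, $\chi=0$, and $\nu=r_1$. Party 1 knows $\by$ and sends the index of $\bx$ among the $\bx'$ with $(\bx',\by)\in\cS^n$ and $s(\bx',\by)\le\gamma$. For regular $\by$, Lemma~\ref{l:lists} with the splitting $(1,0,0)$ bounds their number by $C2^\gamma n^{-\nu/2}$. So $\gamma-\frac\nu2\log n+C$ bits give error at most $\PP(s_n>\gamma)+o(n^{-1/2})\le\ep$.

This proves the upper bound in \eqref{e:main}, with $O(\log n)$ messages. Protocol~\ref{p:three} with the standard splitting uses three messages and has length $\gamma+O(\log n)$ for every source. If $s\notin\cF_X+\cF_Y$, Lemma~\ref{l:split} allows Protocol~\ref{p:three} with the best splitting. Together with the converse below, these facts give parts 1 and 2 of Result~\ref{r:rounds}.\qed

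\subsection{Proof of the converse}
We apply Theorem~\ref{t:converse} to the slices $\cE_t=\{(\bx,\by)\in\cS^n:t\le s(\bx,\by)<t+1\}$.

\begin{lemma}\label{l:kappa}
Uniformly in $t$, $\kappa(\cE_t)\le Cn^{-\rho/2}$, where $\rho=2-\nu$ if $V>0$ and $\rho=-\nu$ if $V=0$.
\end{lemma}
\begin{proof}
Collect the following functions of $(x,y')\in\cX\times\cY$.
\begin{enumerate}
\item If $V>0$ and $s\in\cF_X$, take $s$, viewed as a function of $x$.
\item If $V>0$ and $s\in\cF_Y$, take $s$, viewed as a function of $y'$.
\item If $\chi=1$, write $a=\theta s+\phi=\theta's+\psi$ with $\phi\in\cF_X$ and $\psi\in\cF_Y$, and take $\phi(x)-\psi(y')$.
\end{enumerate}
By \eqref{e:nu}, there are $\rho$ functions. They are linearly independent modulo constants on $\cX\times\cY$. Indeed, if a combination is constant, then its $x$-part and its $y'$-part are each constant. A nonzero coefficient on the third function would give $\phi\in\RR s+\cF_0$, contradicting $\chi=1$. The other coefficients then vanish because $s$ is nonconstant when $V>0$.

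Suppose $(\bx,\by),(\bx',\by')\in\cE_t$. The functions of the first two kinds, evaluated at $(\bx,\by')$, lie in $[t,t+1)$. If $\chi=1$, then $d=2a-s$ gives
\[
\tfrac12\big(d(\bx,\by)-d(\bx',\by')\big)=\phi(\bx)-\psi(\by')+(\theta-\theta')t+O(1),
\]
uniformly in $t$. Thus $K_{\cE_t}(\bx,\by')$ vanishes unless the functions of the first two kinds lie in $[t,t+1)$. It is always at most $1$, and for $\chi=1$ it is at most $C2^{-|\phi(\bx)-\psi(\by')+(\theta-\theta')t|}$.

Apply Lemma~\ref{l:ball} with $U\sim\dP_X\times\dP_Y$ and $Z$ constant. For $\chi=0$ this gives the claim directly. For $\chi=1$, summing over unit intervals for the third function gives $\kappa(\cE_t)\le C\sum_{j\in\mathbb Z}2^{-|j|}n^{-\rho/2}$.
\end{proof}

Consider a deterministic $\ep$-DE protocol of length $l$. Theorem~\ref{t:converse} and Lemma~\ref{l:kappa} give
\[
\PP(\cG\cap\cE_t)\le C2^{(l-t)/2}n^{-\rho/4}.
\]
If $V=0$, take $t=nH$. The left side is at least $1-\ep$, so $l\ge nH-\frac\nu2\log n-C$. If $V>0$, put $t_0=l+\frac\nu2\log n$ and sum over $t=t_0,t_0+1,\dots$ Since $\nu+\rho=2$, we obtain
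\[
\PP(s_n\ge t_0)\le\ep+Cn^{-(\nu+\rho)/4}=\ep+C/\sqrt n.
\]
By \eqref{e:BE}, $t_0\ge nH+\sqrt{nV}\,Q^{-1}(\ep)-C$. This completes the proof of Result~\ref{r:main}.\qed

\section{Converse bound for two-message protocols}\label{s:two}
Noninteractive protocols were shown in \cite{TVW18} to miss the second-order term in general. The next theorem also allows a first message of variable length and a reply that depends on it.

\begin{theorem}\label{t:two}
Suppose $r_1=r_2=2$ and $0<\ep<1$. There is $c>0$ such that, for large $n$, every two-message $\ep$-DE protocol has length at least $nH+\sqrt{nV}\,Q^{-1}(\ep)+c\sqrt n$.
\end{theorem}

This implies part 3 of Result~\ref{r:rounds}. Indeed, suppose $ua+u'b\in\cF_X$ for a source as in Example~\ref{x:full}, with real $u,u'$. Since $s\notin\cF_X+\cF_Y$, we have $u+u'=0$. Then $uh(y)\in\cF_X$, which forces $u=0$ if $Y$ is not uniform. So $r_2=2$, and likewise $r_1=2$.

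\begin{proof}
Take a deterministic protocol of length $l$ in which, by symmetry, Party 1 speaks first. Let $M=\sqrt V|Q^{-1}(\ep)|+1$. By Result~\ref{r:main}, we may assume $|l-nH|\le M\sqrt n$.

Let $\ell(\bx)$ be the length of the first message. The possible first messages form a prefix-free set. For fixed $\by$, the sequences $\bx$ with $(\bx,\by)\in\cG$ have distinct first messages, so $\sum 2^{-\ell(\bx)}\le1$ over these $\bx$. For fixed $\bx$, at most $2^{l-\ell(\bx)}$ sequences $\by$ have $(\bx,\by)\in\cG$. Hence the event
\[
\cB=\{a_n\le\ell(X^n)+\log n,\ \ b_n\le l-\ell(X^n)+\log n\}
\]
satisfies $\PP(\cG\setminus\cB)\le2/n$, and $\PP(\cB)\ge1-\ep-2/n$.

Let $\bar a=(a_n-nH(X|Y))/\sqrt n$ and $\bar b=(b_n-nH(Y|X))/\sqrt n$, and define
\[
\cO_1=\{\bar a>M+1,\ \bar a+\bar b<-M\},\qquad\cO_2=\{\bar b>M+1,\ \bar a+\bar b<-M\}.
\]
Both events imply $s_n\le l$. Given $X^n=\bx$, the event $\cO_1$ is disjoint from $\cB$ if $\ell(\bx)\le nH(X|Y)$, and $\cO_2$ is disjoint from $\cB$ otherwise.

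With probability at least $\frac12$, the type of $X^n$ is within $C/\sqrt n$ of $\dP_X$. Given such an $\bx$, the vector $(\bar a,\bar b)$ is a sum of independent terms of size $O(n^{-1/2})$ and has bounded mean. Its covariance tends to $\EE[\mathrm{Cov}((a,b)\mid X)]$, which is nonsingular because $r_2=2$. Along any sequence of such $\bx$ for which the means converge, the Lindeberg central limit theorem gives a nondegenerate Gaussian limit. Since $\cO_1$ and $\cO_2$ correspond to nonempty open sets, both have conditional probability at least some $2c'>0$, uniformly over these $\bx$ for large $n$. Therefore
\[
\PP(s_n\le l+2\log n)\ge1-\ep+c'-2/n,
\]
and \eqref{e:BE} gives the claim.
\end{proof}

\section{Discussion}
The optimal length of two-party data exchange is now known up to a bounded term for every finite IID source. We do not know whether a bounded number of messages attains \eqref{e:main} for the sources that required Protocol~\ref{p:stages}.

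The method extends to $m$ parties who broadcast their bits and must all recover all the data. Let $\cM=\{1,\dots,m\}$, and let party $i$ observe $X_i^n$, on a finite alphabet with at least two letters. Define $L_\ep(X_\cM^n)$ using trees whose vertices are assigned to elements of $\cM$. For a partition $\sigma$ of $\cM$ into $k\ge2$ blocks, let
\[
h_\sigma(x_\cM)=\frac1{k-1}\sum_{B\in\sigma}h(x_\cM|x_B),
\]
with mean $H_\sigma$ and variance $V_\sigma$. The optimal rate is $\max_\sigma H_\sigma$ \cite{CN04,CZ10}, and the second-order term is the subject of \cite{TW17b}.

\begin{result}[{\bf Multiparty data exchange}]\label{r:multi}
Let $\dP_{X_\cM}$ have full support. Suppose that a unique partition $\sigma$ maximizes $H_\sigma$, that it has $k$ blocks, and that the variables $X_B$, $B\in\sigma$, are not mutually independent. Then, for $0<\ep<1$,
\[
L_\ep(X^n_\cM)=nH_\sigma+\sqrt{nV_\sigma}\,Q^{-1}(\ep)-\frac k{2(k-1)}\log n+O(1),
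\]
and $3m$ messages suffice.
\end{result}

The hypotheses hold for almost every distribution, because the entropies $H(X_B)$, $B\ne\emptyset$, are linearly independent real-analytic functions on the open simplex. We leave open the multiparty sources that violate them.

\appendix

\subsection{Achievability Proof of Result~\ref{r:multi}}
Write $R(E)=\sum_{i\in E}R_i$. We use the following identity from \cite{CN04,CZ10}:
\begin{equation}\label{e:LP}
\min\big\{R(\cM):R(E)\ge H(X_E|X_{E^c})\text{ for all }\emptyset\ne E\subsetneq\cM\big\}=\max_\tau H_\tau .
\end{equation}
The next lemma is proved by the usual uncrossing argument for submodular functions.

\begin{lemma}
Some minimizer in \eqref{e:LP} meets the constraint for $E$ with equality exactly when $E^c\in\sigma$.
\end{lemma}
\begin{proof}
By averaging, choose a minimizer $R$ whose tight constraints are tight at every minimizer. With $A=E^c$, the constraints read $R(A)\le H(X_A)-H(X_\cM)+H_\sigma$. Call a nonempty $A$ tight if equality holds here; the set $\cM$ is tight. By submodularity of entropy, a nonempty intersection of tight sets is tight. So each $i$ lies in a smallest tight set $A_i$.

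Let $j\in A_i$ with $j\ne i$. Moving a small amount from $R_j$ to $R_i$ gives another minimizer, so all tight sets stay tight. Thus no tight set contains $j$ without $i$, and $A_j=A_i$. The sets $A_i$ therefore partition $\cM$, and every tight set is a union of them. There are at least two, since otherwise no constraint in \eqref{e:LP} would be tight.

For any partition $\tau$ into at least two tight sets, summing $R(A^c)=H(X_\cM|X_A)$ over $A\in\tau$ gives $H_\tau=R(\cM)$, so $\tau=\sigma$. Hence the $A_i$ are the blocks of $\sigma$. A proper tight set, together with the blocks outside it, is also such a partition, so it is a block.
\end{proof}

Fix this $R$. Full support gives $R_i>0$. Choose $0<\delta<\min_iR_i$ so that
\begin{equation}\label{e:strict}
R(E)\ge H(X_E|X_F)+(m+2)\delta
\end{equation}
for all nonempty $E,F$ of the following two kinds:
\begin{enumerate}
\item[(i)] $F=E^c$ and $F\notin\sigma$;
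\item[(ii)] $E\subsetneq B\in\sigma$ and $F=B\setminus E$.
\end{enumerate}
For (ii), subtract the equality for $B^c$ from the strict inequality for $E\cup B^c$.

Call $\bx_\cM$ \emph{typical} if $h(\bx_E|\bx_F)\le n(H(X_E|X_F)+\delta)$ for all disjoint $E,F$. Let $e_B=1$ if $X_B$ is not uniform and $e_B=0$ otherwise. Let $\gamma=nH_\sigma+\sqrt{nV_\sigma}\,Q^{-1}(\ep)+K$, and name one leader in each block.

\begin{protocol}\leavevmode
\begin{enumerate}
\item Party $i$ sends a hash of $\bx_i$ of $\lceil n(R_i-\delta)\rceil$ bits. Each party decodes its own block by taking a typical sequence consistent with its data and these hashes.
\item If $e_B=1$, the leader of $B$ sends $I_B=\lfloor h(\bx_B)-nH(X_B)\rfloor$ in the Golomb code. Otherwise $I_B=0$. Let $W=\sum_B|I_B|/\sqrt n$, and stop if $W>n^{1/6}$.
\item Put $t_B=I_B+nH(X_B)$. The leader of $B$ sends a hash of $\bx_B$ that brings the number of hash bits from $B$ to $\lceil l_B\rceil$, where
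\[
l_B=t_B+\frac1k\Big(\gamma-W-\sum_{B'}t_{B'}\Big)-\frac12\Big(e_B+\frac1{k-1}\Big)\log n.
\]
\end{enumerate}
Each party considers the typical sequences $\bx'_\cM$ consistent with the data of its block and with all labels and hashes. It outputs one with the largest slack $\lfloor\gamma-W-h_\sigma(\bx'_\cM)\rfloor$.
\end{protocol}

Since $R(B)=H(X_B)-H(X_\cM)+H_\sigma$ and $(k-1)H_\sigma=kH(X_\cM)-\sum_BH(X_B)$, we have $l_B=nR(B)+O(n^{2/3})$. So step 3 is well defined. Adding the label lengths to $\sum_B\lceil l_B\rceil$ gives at most $\gamma-\frac k{2(k-1)}\log n+C$ bits. A run that stops at step 2 is shorter.

Fix a typical input with $W\le n^{1/6}$, every $\bx_B$ regular, and slack $j\ge0$. For $E,F$ as in \eqref{e:strict}, typical sequences that agree with the input on $F$ have at most $2^{n(H(X_E|X_F)+\delta)}$ restrictions to $E$. A restriction that is wrong at every party of $E$ matches the hashes of step 1 with probability at most $2^{-n(R(E)-m\delta)}$. So, except with probability $C2^{-n\delta}$, no such restriction matches. By (ii), step 1 then decodes every block correctly. By (i), any remaining wrong candidate of a party in $B$ is wrong at every party outside $B$.

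A fixed sequence of this last kind matches the hashes of the true data with probability at most $2^{-\sum_{B'\ne B}l_{B'}}$. Put $r=1+\sum_{B'\ne B}e_{B'}$. If the sequence has the right labels and slack $j'$, then
\begin{align*}
h(\bx'_\cM|\bx_B)&\le\frac{k-1}k(\gamma-W-j')+\frac1k\sum_{B'}t_{B'}-t_B+1\\
&=\sum_{B'\ne B}l_{B'}+\frac r2\log n-\frac{k-1}kj'+1.
\end{align*}
The function $h_\sigma$ and the nonconstant functions $h(x_{B'})$, $B'\ne B$, are linearly independent modulo functions of $x_B$. Indeed, a relation involving $h_\sigma$ would make the blocks independent, and full support excludes any other relation. In particular $V_\sigma>0$.

By Lemma~\ref{l:ball}, the sequences with the right labels and slack $j'$ have conditional probability at most $Cn^{-r/2}$ given $\bx_B$. So there are at most $C2^{\sum_{B'\ne B}l_{B'}-j'(k-1)/k}$ of them. Summing over $j'\ge j$ and over $B$, the conditional error is at most $C2^{-j(k-1)/k}+C2^{-n\delta}$. Now \eqref{e:error} and \eqref{e:BE} apply with $h_\sigma$ in place of $s$, and the error is at most $\ep$ for large $K$.\qed

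\subsection{Converse Proof of Result~\ref{r:multi}}
Take a deterministic protocol of length $l$. The inputs reaching a leaf $v$ form a product set $\prod_{B\in\sigma}\cA_{v,B}$. Distinct elements of the set $\cG_v$ of correctly decoded inputs at $v$ differ in every block. Let
\[
w(\bx_\cM)=\prod_{B\in\sigma}\dP_{X^n_B}(\bx_B)^{1/k}=\dP_{X^n_\cM}(\bx_\cM)\,2^{(k-1)h_\sigma(\bx_\cM)/k}.
\]
H\"older's inequality, first within each leaf and then over the leaves, gives
\[
\sum_vw(\cG_v)\le\sum_v\prod_{B\in\sigma}\dP_{X^n_B}(\cA_{v,B})^{1/k}\le2^{l(k-1)/k}.
\]
For a protocol with error at most $\ep$ and $t_0=l+\frac k{2(k-1)}\log n$, it follows that $\PP(h_\sigma(X^n_\cM)>t_0)\le\ep+n^{-1/2}$. The Berry--Esseen theorem gives $t_0\ge nH_\sigma+\sqrt{nV_\sigma}\,Q^{-1}(\ep)-C$.\qed

\end{document}
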